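\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\ball}[2]{B_{#2}(#1)}
\newcommand{\ballcl}[2]{\overline{B}_{#2}(#1)}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Small closed universal differentiability sets]{Small closed universal differentiability sets:\\ a short proof of the Dor\'e--Maleva theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dor\'e and Maleva proved that a non-zero Banach space with separable dual has a closed, bounded, totally disconnected subset of Hausdorff dimension $1$ in which each real-valued Lipschitz function has a point of \frechet{} differentiability. We give a short proof that does not assume Preiss's differentiability theorem.
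\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

A real-valued Lipschitz function on $\R^n$ is differentiable almost everywhere, by Rademacher's theorem. On a Banach space with separable dual, such a function still has a dense set of points of \frechet{} differentiability. This much harder theorem is due to Preiss \cite{P}; other proofs were found by Lindenstrauss and Preiss \cite{LP} and by Lindenstrauss, Preiss and Ti\v{s}er \cite{LPT1}, \cite[Chapter~12]{LPT2}.

One may ask how small a set can be if it contains a point of \frechet{} differentiability of every Lipschitz function. Such sets are called universal differentiability sets. On the line they cannot be Lebesgue null \cite{Z}, but in the plane they can \cite{P}. Dor\'e and Maleva found compact null examples \cite{DM1} and then compact examples of Hausdorff dimension $1$ \cite{DM2}. Dymond and Maleva \cite{DyM} combined the differentiability results of these papers with a new construction to reach Minkowski dimension $1$ in $\R^n$.

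Our subject is the theorem of \cite{DM3}: in every non-zero Banach space with separable dual, a universal differentiability set can be closed, bounded, totally disconnected and of Hausdorff dimension $1$. The original proof, the only one we know of, has four parts. A nested family of closed sets is built from a hierarchy of tubes. A directional derivative is optimised over a shrinking sequence of constraint sets, with a new norm at every step. A mean value lemma quoted from \cite{DM1} gives differentiability at the limit point. Finally, a result on projections of the set of differentiability points allows the set to be disconnected.

We prove the theorem, including its local form \cite[Theorem~3.10]{DM3}, as Theorem~\ref{th.main} below. Apart from textbook real analysis and topology, we use only the existence of a smooth equivalent norm and the Hardy--Littlewood maximal inequality on the line.

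The proof is organised around one lower semicontinuous function $\Lambda$, which is infinite off a small $G_\delta$ set. We think of $\Lambda(y)$ as the cost of using the point $y$. What we require is that any short two-segment path near a point $x$ can be moved slightly so that most of its points cost little more than $x$ does. Sublevel sets of $\Lambda$ are automatically closed. Since only \emph{most} points of a path matter, the $G_\delta$ set can be totally disconnected from the start, and no result on projections is needed.

In Section~\ref{sec.diff} we show that an almost maximal directional derivative gives \frechet{} differentiability, by integrating one inequality along a path. In Section~\ref{sec.opt} we find such a derivative by an unconstrained maximisation in a fixed norm, with $\Lambda$ as one of the penalties. In Section~\ref{sec.set} we obtain $\Lambda$ as a sum of Urysohn functions of heights $1,\frac12,\frac13,\dots$. This replaces the whole construction with tubes.

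Several of the ideas are borrowed. The use of almost maximal directional derivatives and two-segment paths, and the quadratic relation between the gain in the derivative and the error in the difference quotients, come from \cite{P}. The iteration in Section~\ref{sec.opt} is that of the Borwein--Preiss variational principle \cite{BP}. Its penalties, in particular the truncated square, and their use together with a maximal inequality, are adapted from \cite{LPT1,LPT2}. The sublevel sets of $\Lambda$ play the part of the nested closed sets of \cite{DM1,DM2,DM3}, and Definition~\ref{def.adm} is modelled on the wedge approximation property of \cite{DM3}. What we add is the cost function and its construction, the treatment of total disconnectedness, and a short form of the variational argument that accommodates the cost.

\section{Definitions and notations}\label{sec.def}

Let $Y$ be a real Banach space. Open and closed balls are written $\ball{y}{r}$ and $\ballcl{y}{r}$, and $a^+=\max\{a,0\}$. We write $\mathcal H^p$ and $\dim_{\mathcal H}$ for Hausdorff measure and dimension. A function $f\colon Y\to\R$ is \frechet{} differentiable at $x$ if $f(x+u)-f(x)-\ell(u)=o(\|u\|)$ as $u\to0$ for some $\ell\in Y^*$.

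Given $f$, we put, for $y,v\in Y$, $c\in\R$ and $\rho>0$,
\[
q(y,v,t)=\frac{f(y+tv)-f(y)}{t},\qquad
\omega_\rho(y,v,c)=\sup_{0<|t|\le\rho}|q(y,v,t)-c|.
\]
The directional derivative $f'(y,v)$ is the two-sided limit of $q(y,v,t)$ as $t\to0$, when it exists. We allow $v=0$. If $f$ is $1$-Lipschitz, then
\begin{equation}\label{eq.q}
|q(y,v,t)|\le\|v\|,\qquad
|q(y,v,t)-q(y',v',t)|\le\|v-v'\|+\frac{2\|y-y'\|}{|t|},
\end{equation}
and $\omega_\rho(y,v,c)$ is lower semicontinuous in $y$, being a supremum of continuous functions.

A \emph{wedge} is a map $W\colon[-1,1]\to Y$ that is affine on $[-1,0]$ and on $[0,1]$. Its vertices are $W(-1),W(0),W(1)$, and its diameter is that of its image. The uniform distance $\|W-W'\|_\infty$ is the largest distance between corresponding vertices.

\begin{definition}\label{def.adm}
A lower semicontinuous function $\Lambda\colon Y\to[0,\infty]$ is \emph{admissible} if, whenever $\Lambda(x)<\infty$ and $\eta>0$, there is $s_0(x,\eta)>0$ with the following property. For every $s\in(0,s_0(x,\eta))$ and every wedge $W_0$ with values in $\ballcl{x}{s}$, there is a wedge $W$ with $\|W-W_0\|_\infty\le\eta s$ such that
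\[
\Lambda(W(t))\le\Lambda(x)+\eta
\]
for all $t\in[-1,1]$ outside a set of Lebesgue measure at most $\eta$.
\end{definition}

We use two classical results. First, a Banach space with separable dual has an equivalent norm that is \frechet{} differentiable away from $0$ \cite[Theorem~II.3.1]{DGZ}. We call such a norm \emph{smooth}. Second, there is an absolute constant $K\ge1$ such that, for all $\varphi\in L^2(\R)$,
\begin{equation}\label{eq.HL}
\int_\R(M\varphi)^2\le K\int_\R\varphi^2,
\qquad\text{where}\quad
M\varphi(\tau)=\sup_{t\ne0}\frac1t\int_\tau^{\tau+t}|\varphi|;
\end{equation}
see \cite[Chapter~I, Theorem~1]{St}. Throughout the paper $\kappa=1/(64K)$.

\section{Main results}\label{sec.main}

Our criterion says that points of differentiability can be found at almost no extra cost. The case $\Lambda=0$ is Preiss's theorem for spaces with a smooth norm.

\begin{theorem}\label{th.crit}
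Let $Y$ be a Banach space with a smooth norm, let $\Lambda$ be admissible and let $\Lambda(x_0)<\infty$. For every Lipschitz $f\colon Y\to\R$ and every $\e>0$, there is a point $x$ of \frechet{} differentiability of $f$ with $\|x-x_0\|\le\e$ and $\Lambda(x)\le\Lambda(x_0)+\e$.
\end{theorem}

The point $x$ comes from the next theorem, which is proved in Section~\ref{sec.opt}.

\begin{theorem}\label{th.opt}
Let $Y$ be a Banach space with a smooth norm, let $f\colon Y\to\R$ be $1$-Lipschitz, and let $\Lambda\colon Y\to[0,\infty]$ be lower semicontinuous with $\Lambda(x_0)=0$ for some $x_0$. Put
\[
D=\{(y,v)\in Y\times Y:\ \Lambda(y)<\infty\text{ and }f'(y,v)\text{ exists}\}.
\]
Then there are $(x,e)\in D$ with $\Lambda(x)\le1$ and $\|e\|\le1$, and a function $\Theta\colon Y\to\R$ that vanishes at $e$ and is \frechet{} differentiable there, such that, with $c=f'(x,e)$,
\begin{equation}\label{eq.max}
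f'(y,v)-c\le\Theta(v)+2\bigl(\Lambda(y)-\Lambda(x)\bigr)^++\frac{\|y-x\|}{\rho}+\kappa\,\omega_\rho(y,e,c)^2
\end{equation}
for all $(y,v)\in D$ and $\rho\in(0,1]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th.crit}]
We may assume that $f$ is $1$-Lipschitz. The function
\[
\widetilde\Lambda(y)=\e^{-1}\Bigl(\bigl(\Lambda(y)-\Lambda(x_0)\bigr)^++\|y-x_0\|\Bigr)
\]
is lower semicontinuous and vanishes at $x_0$. It is admissible, since $\Lambda(y)\le\Lambda(z)+\eta$ implies $\widetilde\Lambda(y)\le\widetilde\Lambda(z)+(\eta+\|y-z\|)/\e$. Theorem~\ref{th.opt}, applied to $\widetilde\Lambda$, gives a point $x$ with $\widetilde\Lambda(x)\le1$, which implies both required inequalities. By the Differentiability Lemma~\ref{lem.diff}, $f$ is \frechet{} differentiable at $x$.
\end{proof}

It remains to find an admissible function that is finite only on a small set. For this we use the following purely topological statement, proved in Section~\ref{sec.set}.

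\begin{theorem}\label{th.cost}
Let $O$ be a $G_\delta$ subset of a metric space $(Y,d)$, let $y_0\in O$, and let $E_1,E_2,\dots$ be closed subsets of $Y$ contained in $O$. Then there is a lower semicontinuous $\Lambda\colon Y\to[0,\infty]$ such that $\Lambda(y_0)=0$, $\Lambda=\infty$ on $Y\setminus O$, and for every $x\in Y$ and $\eta>0$ there is $N$ with
\begin{equation}\label{eq.cost}
\Lambda(y)\le\Lambda(x)+\eta\qquad\text{whenever } n\ge N,\ y\in E_n\text{ and }d(y,x)\le2/n.
\end{equation}
\end{theorem}

The next two lemmas supply the material for $E_n$ and $O$. The translation argument in the first is the one behind \cite[Lemma~3.6]{DM3}.

\begin{lemma}\label{lem.net}
Let $Y$ be a separable Banach space and $\e>0$. There is a countable family $\cW$ of wedges such that every wedge of diameter at most $1$ is within distance $\e$ of a member of $\cW$, and every point of $Y$ has a neighbourhood meeting the images of only finitely many members of $\cW$.
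\end{lemma}

\begin{proof}
If $\dim Y<\infty$, choose a lattice that comes within $\e$ of every point, and take all wedges of diameter at most $1+2\e$ with vertices in the lattice.

Otherwise let $(V_i)$ be a dense sequence in the space of wedges. By Riesz's lemma, choose inductively vectors $u_i$ of norm $\e/2$ at distance at least $\e/4$ from the finite dimensional space spanned by $u_1,\dots,u_{i-1}$ and the vertices of $V_1,\dots,V_i$. Every wedge is within $\e$ of some $V_i+u_i$, and the images of these translates are at least $\e/4$ apart. So $\cW=\{V_i+u_i:i\ge1\}$ will do.
\end{proof}

\begin{lemma}\label{lem.gdelta}
Let $\cW$ be a countable family of wedges in a separable Banach space $Y$, and let $y_0\in Y$. There is a totally disconnected $G_\delta$ set $O\ni y_0$ with $\dim_{\mathcal H}O\le1$ such that each $W\in\cW$ satisfies $W(t)\in O$ for almost every $t$.
\end{lemma}

\begin{proof}
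Add the constant wedge with value $y_0$ to $\cW$, so that $y_0\in O$ will follow from the last assertion. The image of a fixed wedge is covered by $j$ open balls with radii of order $1/j$, for every $j$. Hence, for each $m\ge1$, the images of all members of $\cW$ can be covered by countably many open balls $B_{m,i}$ with $\sum_i(\diam B_{m,i})^{1+1/m}<2^{-m}$. The $G_\delta$ set $O'=\bigcap_m\bigcup_iB_{m,i}$ contains these images, and $\mathcal H^p(O')=0$ for all $p>1$.

For fixed $a\in Y$ and $W\in\cW$, the sets $\{t:\|W(t)-a\|=r\}$, $r>0$, are disjoint, so all but countably many of them are null. Thus $Y$ has a countable base of open balls $B_j$ such that $W^{-1}(\partial B_j)$ is null for all $j$ and all $W\in\cW$. Let $O=O'\setminus\bigcup_j\partial B_j$. This is a $G_\delta$ set, and it is totally disconnected because each $B_j\cap O$ is both open and closed in $O$.
\end{proof}

We can now prove the theorem of Dor\'e and Maleva. As in \cite[Theorem~2.3]{DyM}, defining the set as a closure makes the points of differentiability dense in it.

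\begin{theorem}\label{th.main}
Let $Y$ be a non-zero Banach space with separable dual, let $U\subseteq Y$ be open and let $y_0\in U$. There is a closed, bounded, totally disconnected set $S$ of Hausdorff dimension $1$, with $y_0\in S\subseteq U$, such that every locally Lipschitz $f\colon U\to\R$ is \frechet{} differentiable at each point of a dense subset of $S$.
\end{theorem}

\begin{proof}
The statement is unchanged by passing to an equivalent norm, so assume that the norm is smooth. Let $\cW_n$ be given by Lemma~\ref{lem.net} with $\e=n^{-2}$, and let $O$ be given by Lemma~\ref{lem.gdelta} for $\bigcup_n\cW_n$ and $y_0$. For $W\in\cW_n$ choose a compact set $T_{n,W}\subseteq W^{-1}(O)$ whose complement in $[-1,1]$ has measure at most $1/n$. The set
\[
E_n=\bigcup_{W\in\cW_n}W(T_{n,W})\subseteq O
\]
is a locally finite union of compact sets, so it is closed. Let $\Lambda$ be given by Theorem~\ref{th.cost}.

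We check that $\Lambda$ is admissible. Given $x$ and $\eta$, take an integer $N\ge\max\{2,2/\eta\}$ for which \eqref{eq.cost} holds. Let $0<s<1/N$ and $n=\lfloor1/s\rfloor$, so that $n\ge N$ and $1/(2n)\le s\le1/n$. A wedge $W_0$ in $\ballcl{x}{s}$ has diameter at most $1$, so some $W\in\cW_n$ satisfies
\[
\|W-W_0\|_\infty\le n^{-2}\le2s/n\le\eta s.
\]
For $t\in T_{n,W}$ we have $W(t)\in E_n$ and $\|W(t)-x\|\le2/n$, whence $\Lambda(W(t))\le\Lambda(x)+\eta$. The remaining $t$ form a set of measure at most $1/n\le\eta$, as required.

Now choose $r>0$ with $\ballcl{y_0}{r}\subseteq U$ and put
\[
A=\{y\in\ball{y_0}{r}:\Lambda(y)<1\},\qquad S=\overline A.
\]
Then $S$ is closed and bounded, and $y_0\in S\subseteq U$. Lower semicontinuity gives $\Lambda\le1$ on $S$. So $S\subseteq O$, and therefore $S$ is totally disconnected and $\dim_{\mathcal H}S\le1$. For the reverse inequality, apply admissibility at $y_0$ with $\eta=1/4$ to $W_0(t)=y_0+tsu$, where $\|u\|=1$ and $s$ is small. The resulting wedge $W$ has $W(0)\ne W(1)$, and $W(t)\in A$ on a subset of $[0,1]$ of measure at least $3/4$. Hence $\mathcal H^1(S)>0$.

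Finally, let $f\colon U\to\R$ be locally Lipschitz and let $x_0\in A$. Take any $\e>0$ so small that $\Lambda(x_0)+\e<1$, that $\ball{x_0}{2\e}\subseteq\ball{y_0}{r}$, and that $f$ is Lipschitz on $\ball{x_0}{2\e}$. Extend $f$ from this ball to a Lipschitz function on $Y$ and apply Theorem~\ref{th.crit}. We obtain a point of $A\cap\ballcl{x_0}{\e}$ at which $f$ is \frechet{} differentiable. Such points are thus dense in $A$, and so in $S$.
\end{proof}

\section{Differentiability}\label{sec.diff}

To estimate $f(x+u)$, we integrate \eqref{eq.max} along a wedge that leaves the line $x+\R e$, passes close to $x+u$ and returns. The maximal inequality lets us absorb the last term of \eqref{eq.max} into the left-hand side.

\begin{lemma}[Differentiability Lemma]\label{lem.diff}
Let $f\colon Y\to\R$ be $1$-Lipschitz, let $\Lambda$ be admissible, and let $x,e,c,\Theta$ satisfy the conclusion of Theorem~\ref{th.opt}. Then $f$ is \frechet{} differentiable at $x$, with derivative $\ell=\Theta'(e)$.
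\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $\|\ell\|$. Fix $\e\in(0,1/2)$ and choose $\delta\in(0,\e)$ such that $2\delta\|\ell\|\le1$ and
\begin{equation}\label{eq.theta}
\Theta(v)\le\ell(v-e)+\e\delta\qquad\text{whenever }\|v-e\|\le2\delta.
\end{equation}
Put $\eta=\delta^3/4$. For $u\in Y\setminus\{0\}$ let $s=\|u\|/\delta$ and $\rho=s/\delta^2$. The ratio $\rho/s$ does not depend on $u$. So if $\|u\|$ is small enough, then $\rho\le1$, $s<s_0(x,\eta)$ and
\begin{equation}\label{eq.line}
|f(x+te)-f(x)-ct|\le\eta s\qquad\text{for }|t|\le2\rho.
\end{equation}
It suffices to prove that $|f(x+u)-f(x)-\ell(u)|\le C\e\|u\|$ for all such $u$.

\smallskip\noindent\emph{The path.}
Apply admissibility to the wedge $W_0$ with vertices $x-se$, $x+u$, $x+se$ to obtain $W$. Put $\gamma(t)=W(t/s)$ on $I=[-s,s]$, and extend $\gamma$ continuously to $\R$ with $\gamma'=e$ outside $I$. Then $\|\gamma(t)-x\|\le2s$ on $I$, and
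\begin{equation}\label{eq.gamma}
\begin{aligned}
\|\gamma'(t)-e\|&\le\delta+2\eta\le2\delta&&\text{for }t\ne0,\pm s,\\
\|\gamma(t)-x-te\|&\le\eta s&&\text{for }|t|\ge s.
\end{aligned}
\end{equation}
Define Lipschitz functions
\[
g(t)=f(\gamma(t))-f(x)-ct,\qquad h(t)=g(t)-\ell(\gamma(t)-x-te).
\]
By \eqref{eq.line} and \eqref{eq.gamma},
\begin{equation}\label{eq.ends}
|g(t)|\le2\eta s\quad\text{for }s\le|t|\le2\rho,\qquad|h(\pm s)|\le C\eta s.
\end{equation}
Since $|c|\le\|e\|\le1$, we have $|g'|\le3$ and $|g'-h'|\le2\delta\|\ell\|\le1$ almost everywhere. Hence $|h'|\le4$ and $(g')^2\le2(h')^2+C\delta^2\le8|h'|+C\delta^2$. By \eqref{eq.HL}, the function $G=M(g'\mathbf 1_I)$ satisfies
\begin{equation}\label{eq.G}
\int_IG^2\le8K\int_I|h'|+C\delta^2s.
\end{equation}

\smallskip\noindent\emph{The difference quotients.}
We claim that
\begin{equation}\label{eq.omega}
\omega_\rho(\gamma(\tau),e,c)\le G(\tau)+3\delta\qquad\text{for }|\tau|\le(1-\delta^2)s.
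\end{equation}
Let $0<|t|\le\rho$. By \eqref{eq.gamma} we have $\|\gamma(\tau)+te-\gamma(\tau+t)\|\le2\delta|t|$, so
\[
|f(\gamma(\tau)+te)-f(\gamma(\tau))-ct|\le|g(\tau+t)-g(\tau)|+2\delta|t|.
\]
If $\tau+t\in I$, then $|g(\tau+t)-g(\tau)|\le G(\tau)|t|$. Otherwise $|t|\ge\delta^2s$, and an endpoint $\tau'$ of $I$ lies between $\tau$ and $\tau+t$. In that case $|g(\tau')-g(\tau)|\le G(\tau)|t|$, while \eqref{eq.ends} gives $|g(\tau+t)-g(\tau')|\le4\eta s\le\delta|t|$. This proves \eqref{eq.omega}.

\smallskip\noindent\emph{Integration.}
If $g'(\tau)$ exists and $\tau\ne0,\pm s$, then $f'(\gamma(\tau),\gamma'(\tau))$ exists and equals $g'(\tau)+c$, because $\gamma$ is affine near $\tau$. For all $\tau\in I$ outside a set of measure at most $2\delta^2s+\eta s\le3\delta^2s$, we have in addition $|\tau|\le(1-\delta^2)s$ and $\Lambda(\gamma(\tau))\le\Lambda(x)+\eta$. For these $\tau$, apply \eqref{eq.max} to $(\gamma(\tau),\gamma'(\tau))$ and use \eqref{eq.theta} and \eqref{eq.omega}:
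\begin{align*}
h'(\tau)=g'(\tau)-\ell(\gamma'(\tau)-e)
&\le\e\delta+2\eta+2s/\rho+\kappa(G(\tau)+3\delta)^2\\
&\le C\e\delta+2\kappa G(\tau)^2.
\end{align*}
On the exceptional set we use $h'\le4$. By \eqref{eq.G} and $16\kappa K=1/4$,
\[
\int_I(h')^+\le C\e\delta s+\frac14\int_I|h'|.
\]
Together with \eqref{eq.ends}, this gives
\[
\int_I|h'|=2\int_I(h')^+-h(s)+h(-s)\le C\e\delta s+\frac12\int_I|h'|.
\]
Therefore $|h(0)|\le|h(s)|+\int_I|h'|\le C\e\delta s$. As $\|\gamma(0)-(x+u)\|\le\eta s$, we conclude that
\[
|f(x+u)-f(x)-\ell(u)|\le|h(0)|+C\eta s\le C\e\delta s=C\e\|u\|.\qedhere
\]
\end{proof}

\section{Optimisation}\label{sec.opt}

Here we prove Theorem~\ref{th.opt}. We start from the function
\[
\Phi_0(y,v)=f'(y,v)-\|v\|^2-\Lambda(y),\qquad(y,v)\in D,
\]
which is bounded above because $f'(y,v)\le\|v\|$. We subtract a series of small penalties so that the maximum is attained, and then read off \eqref{eq.max}.

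\subsection{Inductive construction}
Let $\lambda=\kappa/6$, $\sigma_k=2^{-k}$ and $\lambda_k=\lambda\sigma_k$, so that $\sum_{k\ge1}\lambda_k=\lambda$. Let $z_0=(x_0,0)\in D$. Given $\Phi_{k-1}$ and $z_{k-1}$, choose $z_k=(x_k,e_k)\in D$ with
\begin{equation}\label{eq.choice}
\Phi_{k-1}(z_k)\ge\max\Bigl\{\Phi_{k-1}(z_{k-1}),\ \sup_D\Phi_{k-1}-\lambda_k\sigma_k^2\Bigr\}.
\end{equation}
Put $c_k=f'(x_k,e_k)$, choose $r_k>0$ with $\omega_{r_k}(x_k,e_k,c_k)\le2\sigma_k$, and define
\begin{align*}
P_k(y)&=\bigl(\omega_{r_k}(y,e_k,c_k)-2\sigma_k\bigr)^+,\\
R_k(y,v)&=\|y-x_k\|+\|v-e_k\|^2+(f'(y,v)-c_k)^2+P_k(y)^2,\\
\Phi_k&=\Phi_{k-1}-\lambda_kR_k.
\end{align*}

Since $R_k(z_k)=0$, the numbers $m_k=\Phi_k(z_k)$ are non-decreasing, with $m_0=0$, and $\sup_D\Phi_{k-1}\le m_k+\lambda_k\sigma_k^2$ for $k\ge1$. Since $R_k\ge0$,
\begin{equation}\label{eq.mono}
\Phi_k(z_n)\ge\Phi_n(z_n)\ge m_k\qquad\text{for }n\ge k\ge0.
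\end{equation}
For $k=0$ this gives $\|e_n\|^2+\Lambda(x_n)\le c_n\le\|e_n\|$. So $\|e_n\|$, $c_n$ and $\Lambda(x_n)$ lie in $[0,1]$, and $0\le P_n\le2$ by \eqref{eq.q}. For $n\ge k\ge1$ it gives
\begin{equation}\label{eq.R}
R_k(z_n)=\frac{\Phi_{k-1}(z_n)-\Phi_k(z_n)}{\lambda_k}\le\sigma_k^2.
\end{equation}

\subsection{Existence of the directional derivative}
By \eqref{eq.R}, the sequences $(x_n)$, $(e_n)$ and $(c_n)$ are Cauchy. Call their limits $x$, $e$ and $c$. As $\Lambda$ and $P_k$ are lower semicontinuous, we have $\Lambda(x)\le1$, $\|e\|\le1$ and
\begin{equation}\label{eq.lim}
\|e-e_k\|\le\sigma_k,\qquad|c-c_k|\le\sigma_k,\qquad P_k(x)\le\sigma_k\qquad(k\ge1).
\end{equation}
By \eqref{eq.q} it follows that $\omega_{r_k}(x,e,c)\le5\sigma_k$ for every $k$. Hence $f'(x,e)$ exists and equals $c$, and $(x,e)\in D$.

\subsection{Maximality}
We now know that $f'(x_n,e_n)\to f'(x,e)$. Letting $n\to\infty$ in \eqref{eq.mono} and using lower semicontinuity again, we get $\Phi_k(x,e)\ge m_k$. So for every $(y,v)\in D$,
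\[
\Phi_k(y,v)\le\sup_D\Phi_{k-1}\le\Phi_k(x,e)+\lambda_k\sigma_k^2.
\]
At each point of $D$ the sequence $(R_k)$ is bounded, so we may let $k\to\infty$ to obtain
\begin{equation}\label{eq.attained}
f'(y,v)-c\le\|v\|^2-\|e\|^2+\Lambda(y)-\Lambda(x)+\sum_{k\ge1}\lambda_k\bigl(R_k(y,v)-R_k(x,e)\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{th.opt}}
Fix $(y,v)\in D$ and $\rho\in(0,1]$, and write $c'=f'(y,v)$, $\omega=\omega_\rho(y,e,c)$ and $\beta=\|y-x\|/\rho$. We go through the four terms of $R_k$.

For the first term, $\|y-x_k\|-\|x-x_k\|\le\beta$.

The second terms are collected in the function
\[
\Theta_0(w)=\|w\|^2+\sum_{k\ge1}\lambda_k\|w-e_k\|^2.
\]
It is \frechet{} differentiable everywhere. Indeed, $\|\cdot\|^2$ is, the functions $\|\cdot-e_k\|^2$ have a common Lipschitz constant on each ball, and $\sum\lambda_k<\infty$.

For the third term, \eqref{eq.q} gives $|c'-c|\le\omega+\|v-e\|$, so
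\[
(c'-c_k)^2-(c-c_k)^2\le2(c-c_k)(c'-c)+2\omega^2+2\|v-e\|^2.
\]

For the fourth term, let $0<|t|\le r_k$. By \eqref{eq.q} and \eqref{eq.lim},
\[
|q(y,e_k,t)-c_k|-2\sigma_k\le
\begin{cases}
\omega&\text{if }|t|\le\rho,\\
P_k(x)+2\beta&\text{if }|t|>\rho.
\end{cases}
\]
The first case is the reason for subtracting $2\sigma_k$ in the definition of $P_k$. Thus $P_k(y)\le\max\{\omega,P_k(x)+2\beta\}$, and since $0\le P_k\le2$,
\[
P_k(y)^2-P_k(x)^2\le\omega^2+8\beta.
\]

Insert these estimates in \eqref{eq.attained} and move the multiple of $c'-c$ to the left. With $a=1-2\sum_k\lambda_k(c-c_k)$, we get
\[
a(c'-c)\le\Theta_0(v)-\Theta_0(e)+2\lambda\|v-e\|^2+\Lambda(y)-\Lambda(x)+9\lambda\beta+3\lambda\omega^2.
\]
The number $a$ does not depend on $y$, $v$ or $\rho$, and $a\ge1-\lambda\ge1/2$ by \eqref{eq.lim}. Since $18\lambda\le1$ and $6\lambda=\kappa$, division by $a$ gives \eqref{eq.max} with
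\[
\Theta(v)=a^{-1}\bigl(\Theta_0(v)-\Theta_0(e)+2\lambda\|v-e\|^2\bigr).
\]
This function vanishes at $e$ and is \frechet{} differentiable there. \qed

\section{Set theory}\label{sec.set}

It remains to construct the cost function. At step $m$ we raise the cost by at most $1/m$, sparing those points of the sets $E_n$ that already cost noticeably more than some nearby point. Divergence of $\sum1/m$ makes the cost infinite off $O$, while $1/m\to0$ gives \eqref{eq.cost}.

\begin{proof}[Proof of Theorem~\ref{th.cost}]
Write $O=\bigcap_mO_m$ with open sets $O_1\supseteq O_2\supseteq\cdots$. We define continuous functions $\Lambda_m\colon Y\to[0,\infty)$ by induction, starting with $\Lambda_0=0$. Given $\Lambda_{m-1}$, let
\[
A_{m,n}=\bigl\{y\in E_n:\ \Lambda_{m-1}(y)>\Lambda_{m-1}(z)+1/m\text{ for some }z\in\ballcl{y}{2/n}\bigr\}
\]
and $A_m=\{y_0\}\cup\bigcup_nA_{m,n}$.

We claim that $\overline{A_m}\subseteq O$. Any $p\in Y$ is the centre of a ball $\ball{p}{2r}$ on which $\Lambda_{m-1}$ oscillates by less than $1/m$. Then $\ball{p}{r}$ misses $A_{m,n}$ whenever $2/n<r$. So if $p\in\overline{A_m}$, then $p$ belongs to the closed set $\{y_0\}\cup\bigcup_{n\le2/r}E_n\subseteq O$, as claimed.

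The closed sets $\overline{A_m}$ and $Y\setminus O_m$ are therefore disjoint. By Urysohn's lemma there is a continuous $\varphi_m\colon Y\to[0,1/m]$ equal to $0$ on the first and to $1/m$ on the second. Put $\Lambda_m=\Lambda_{m-1}+\varphi_m$. This completes the induction.

The function $\Lambda=\sup_m\Lambda_m$ is lower semicontinuous and vanishes at $y_0$. If $y\notin O$, then $\varphi_m(y)=1/m$ for all large $m$, so $\Lambda(y)=\infty$.

Given $x\in Y$ and $\eta>0$, fix $m\ge2/\eta$ and choose $N$ such that $\Lambda_m\le\Lambda_m(x)+\eta$ on $\ballcl{x}{2/N}$. Let $n\ge N$, $y\in E_n$ and $d(y,x)\le2/n$. We show by induction that $\Lambda_j(y)\le\Lambda(x)+\eta$ for all $j\ge m$. This holds for $j=m$, so let $j>m$. If $y\in A_j$, then $\Lambda_j(y)=\Lambda_{j-1}(y)$ and the induction hypothesis applies. Otherwise $y\notin A_{j,n}$, and so
\[
\Lambda_j(y)\le\Lambda_{j-1}(y)+\frac1j\le\Lambda_{j-1}(x)+\frac2j\le\Lambda(x)+\eta.
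\]
Letting $j\to\infty$ proves \eqref{eq.cost}.
\end{proof}

\end{document}
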